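\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dimrob}{\operatorname{dim}_{\mathrm{rob}}}
\newcommand{\dimself}{\operatorname{dim}_{\mathrm{self}}}
\newcommand{\Ranexp}{\mathbb{R}_{an,\exp}}

\title{Germs and multiplicative structures in o-minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Spink's structure theorems for definable subsets of o-minimal groups that contain large product sets, and of his theorem that such groups have no small torsion. The main step sorts the points of a set according to the germ of the set at each point. No structure theory of definable groups is used beyond Pillay's manifold structure.
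\end{abstract}

\section{Introduction}
\label{sec:intro}

An arc of a one-parameter subgroup contains product sets $A_1\cdots A_r$ with arbitrarily many, arbitrarily large factors. Spink \cite{Spi24} showed that for a set $S$ definable in an o-minimal structure, long arithmetic progressions are the only reason why the number of large factors can exceed $\dim(S)$. This extended work of Fox, Kwan and Spink \cite{FKS23} on subsets of $(\mathbb{R}^d,+)$. We reprove the four o-minimal theorems of \cite{Spi24} in full, including their uniformity in families, and we keep their original letters.

Throughout, $G$ is a group definable in an o-minimal structure $(M,<,\ldots)$, with identity $1$ and with Pillay's t-topology (see Section~\ref{sec:facts}). An \emph{arithmetic progression of length $m$ starting at $h$} is a set $\{h,gh,\ldots,g^{m-1}h\}$ with $m$ distinct elements. If $G$ is a Lie group with Lie algebra $\mathfrak g$, an \emph{exponential arc} is a set $\{\exp(tv)h:0\le t\le c\}$, where $0\ne v\in\mathfrak g$, $h\in G$ and $c>0$.

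\begin{defn}
The \emph{robust multiplicative dimension} $\dimrob(S)$ is the supremum of those $r\ge1$ such that, for every $n$, the set $S$ contains a product $A_1\cdots A_r$ of $n$-element subsets of $G$.
\end{defn}

Here and in the next two theorems, the supremum or maximum is read as $0$ when no $r\ge 1$ qualifies. In the theorems, $S$ is nonempty.

\begin{thmx}[Spink]
\label{thm:A}
Let $G$ and $S\subset G$ be definable in $\Ranexp$.
\begin{enumerate}[a)]
\item The set $S$ contains an exponential arc if and only if $\dimrob(S)=\infty$. For each definable family of subsets of $G$ there is an $N$ such that a member contains an exponential arc if and only if it contains an arithmetic progression of length $N$.
\item If $S$ has no exponential arc, then $\dimrob(S)\le\dim(S)$, and $\dimrob(S)$ is the maximum $r$ for which there are analytic injections $\gamma_1,\ldots,\gamma_r:[0,1]\to G$ whose product $\gamma_1(t_1)\cdots\gamma_r(t_r)$ is an analytic injection $[0,1]^r\to S$.
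\end{enumerate}
\end{thmx}

In a general o-minimal structure the role of arcs is taken by progressions. We say that a set \emph{contains unboundedly large arithmetic progressions} if it contains one of every length.

\begin{thmx}[Spink]
\label{thm:B}
Let $G$ and $S\subset G$ be definable in any o-minimal structure.
\begin{enumerate}[a)]
\item The set $S$ contains unboundedly large arithmetic progressions if and only if $\dimrob(S)=\infty$. When this happens, there is an $s\in S$ such that for every neighborhood $V$ of $s$, the set $S\cap V$ contains progressions of every length starting at $s$. For each definable family of subsets of $G$ there is an $N$ such that a member containing a progression of length $N$ contains one of every length.
\item Otherwise $\dimrob(S)\le\dim(S)$, and $\dimrob(S)$ is the maximum $r$ for which there are continuous definable injections $\gamma_i:[a_i,b_i]\to G$, with $a_i<b_i$, whose product $\gamma_1(t_1)\cdots\gamma_r(t_r)$ is a continuous definable injection $\prod_{i=1}^r[a_i,b_i]\to S$.
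\end{enumerate}
\end{thmx}

Building a progression with a small step requires knowing that the step has large order.

\begin{thmx}[Spink]
\label{thm:C}
For each $m$, all elements $g\ne1$ in some neighborhood of $1\in G$ have order greater than $m$.
\end{thmx}

In \cite{Spi24} this is reduced to linear groups by the embedding theorem of Peterzil, Pillay and Starchenko \cite{PPS00}, which rests on the trichotomy theorem, together with results of Strzebonski \cite{Str94} on torsion and of Edmundo \cite{Edm03} on quotients. A related argument of Eleftheriou and Peterzil for abelian groups \cite[Proposition 3.1]{EP12} also uses trichotomy. We show directly that for small $g\ne 1$, some sequence $x,gx,\ldots,g^mx$ is strictly monotone in the lexicographic order.

The last theorem concerns a notion originating in \cite{FKS23}.

\begin{defn}
\label{defn:self}
A set $S\subset G$ has \emph{self-translate dimension $\le0$ of complexity $C$} if $|S|\le C$. For $k\ge1$, it has \emph{self-translate dimension $\le k$ of complexity $C$} if it is a union of $C$ possibly empty sets $S_i$ such that each $S_i\cap gS_i$ with $g\ne1$ has self-translate dimension $\le k-1$ of complexity $C$. The least $k$ that works for some $C$ is $\dimself(S)$, which is $\infty$ if there is none.
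\end{defn}

\setcounter{thmx}{4}
\begin{thmx}[Spink]
\label{thm:E}
For each definable family of subsets of $G$ there is a $C$ with the following property. Any member $S$ without unboundedly large arithmetic progressions has self-translate dimension $\le\dim(S)$ of complexity $C$, and satisfies
$$\dimrob(S)\le\dimself(S)\le\dim(S).$$
\end{thmx}

The random walk estimates of \cite{Spi24} combine this with Theorem D of that paper, an inequality for abstract groups adapted from \cite{FKS23}. We do not revisit that inequality, apart from proving the qualitative case that we need.

The heart of the matter is to cut $S$ into pieces with $\dim(S_i\cap gS_i)<\dim(S)$ for all $g\ne1$. This takes three stages in \cite[Sections 8--10]{Spi24}. First, the set of $g$ with $\dim(S\cap gS)=\dim(S)$ is shown to be finite, by lifting a curve of such $g$ to a curve of local symmetries of $S$. Next, an induction bounds the length of progressions in $S$. Finally, a further recursion removes the offending $g$ one at a time, treating torsion separately.

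We write the pieces down in one step. Call $x,y\in S$ equivalent if $x^{-1}S$ and $y^{-1}S$ agree near $1$. In the absence of long progressions the classes have bounded size, and we let $S_i$ consist of the $i$th point of each class. Then $S_i\cap gS_i$ lies in the frontier of the symmetric difference $S\triangle gS$, for every $g\ne1$ at once.

Two other inputs of \cite{Spi24} are also removed. We never need the exponential map to be definable, so Theorem~\ref{thm:A}a) is obtained for every o-minimal structure on $(\mathbb R,<)$. And we prove directly the case of a theorem of Chernikov, Galvin and Starchenko \cite[Theorem 5.12]{CGS20} on which the parts b) depend.

Several ideas are borrowed. The induction on dimension, the Cauchy--Schwarz argument of Section~\ref{sec:products}, and the use of frontiers to compare a set with its translates come from \cite{FKS23,Spi24}. From \cite{Spi24} we also take the iteration of a small local symmetry, the ranking of a finite set by a definable order (applied there to torsion orbits), and the dimension count that makes $\gamma_1\cdots\gamma_r$ injective. Comparing germs of translates is a familiar device in model theory; see for instance \cite{EHP,CHJ}. Our exponential arcs come from the limiting argument in the closed subgroup theorem of von Neumann and Cartan.

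\section{Bounding the size of product sets}
\label{sec:products}

This section is purely combinatorial. The property in Definition~\ref{defn:self} persists when $C$ is increased. For fixed $k$ it also passes to finite unions, on adding the complexities. Note too that a progression $\{h,gh,\ldots\}$ of length $rn$ contains a product of $r$ sets of size $n$, namely $A\cdots A\cdot(Ah)$ with $A=\{1,g,\ldots,g^{n-1}\}$. So unboundedly large progressions force $\dimrob(S)=\infty$.

\begin{lem}
\label{lem:products}
Given $k$ and $C$, there is an $n$ such that a set of self-translate dimension $\le k$ of complexity $C$ contains no product of more than $k$ sets of size $n$, and hence no arithmetic progression of length $(k+1)n$. In particular $\dimrob(S)\le\dimself(S)$ for every $S$.
\end{lem}

\begin{proof}
Fix $C$ and $n$. Let $p_k$ be the supremum of $\mathbb P(a_0\cdots a_k\in S)$, where $S$ is as in the statement and the $a_j$ are independent, each uniform on some $n$-element set. Then $p_0\le C/n$. For $k\ge1$, take the pieces $S_i$ of Definition~\ref{defn:self}, put $z=a_1\cdots a_k$, and let $a_0'$ be an independent copy of $a_0$. We have
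$$\mathbb P(a_0z\in S_i)^2\le\mathbb P(a_0z\in S_i\text{ and }a_0'z\in S_i)\le 1/n+p_{k-1}.$$
The first inequality is Cauchy--Schwarz. The second holds because, for fixed values $a\ne a'$ of $a_0,a_0'$, the event reads $(aa_1)a_2\cdots a_k\in S_i\cap aa'^{-1}S_i$. Thus $p_k\le C(1/n+p_{k-1})^{1/2}$, so $p_k\to0$ as $n\to\infty$. Once $p_k<1$, there is no product of $k+1$ sets of size $n$ in $S$. A product with more factors contains one with $k+1$, by absorbing an element of each later factor into the $(k+1)$st.
\end{proof}

\section{Facts about o-minimality}
\label{sec:facts}

We list the results that we quote. As usual, $(M,<)$ is dense without endpoints, and definable sets may involve parameters. A \emph{definable family} is the collection of fibers of a definable set under a coordinate projection. A \emph{box} is a product of nonempty open intervals. The \emph{frontier} of $X$ is $\partial X=\overline X\setminus X$, and $\dim(\emptyset)=-\infty$.

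\subsection{Uniform finiteness and dimension}

\begin{fact}[Uniform finiteness {\cite[Chapter 3]{vdD98}}]
The finite members of a definable family have bounded size.
\end{fact}

\begin{fact}[{\cite[Chapters 3 and 4]{vdD98}}]
\label{fact:dim}
Let $X\subset M^r$ be definable.
\begin{enumerate}[a)]
\item $X$ is a finite union of cells. Each cell is locally closed, and definably homeomorphic to an open subset of some $M^k$.
\item Definable bijections preserve dimension, and the dimension of a finite union of definable sets is the largest of their dimensions. We have $\dim(X)\le0$ exactly when $X$ is finite, and $\dim(X)=r$ exactly when $X$ contains a box.
\item For a definable map with domain $X$, the points with infinite fiber form a definable set of dimension at most $\dim(X)-1$.
\item $\dim(\partial X)\le\dim(X)-1$.
\end{enumerate}
\end{fact}

\subsection{Definable groups}

Put $d=\dim(G)$. As a subset of a power of $M$, the group $G$ inherits the lexicographic order $\prec$. We use only that this is a definable linear order.

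\begin{fact}[Pillay {\cite[Proposition 2.5 and Remark 2.6]{Pil88}}]
\label{fact:Pillay}
There is a Hausdorff group topology on $G$, the t-topology, in which $G$ is covered by finitely many definable open charts, each definably homeomorphic to an open subset of $M^d$. If $(M,<)=(\mathbb R,<)$, then $G$ is a Lie group. In $\Ranexp$, by analytic cell decomposition \cite{DM94}, the charts can be taken analytic, and every definable map from an interval to $G$ is analytic on some subinterval.
\end{fact}

Subsets of $G$ always carry this topology. The boxes around $1$ in a chart give a definable family $\mathcal U$ of open sets that is a neighborhood base at $1$. Hence closures, frontiers and sets of isolated points are definable, uniformly in families. Applying Fact~\ref{fact:dim} in each chart gives the following for definable $X\subset G$.
\begin{itemize}
\item[(T1)] $\dim(\partial X)\le\dim(X)-1$.
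\item[(T2)] $X$ is a finite union of locally closed definable sets.
\item[(T3)] If $X$ is infinite, there is a continuous definable injection $[a,b]\to X$ with $a<b$, so $X$ has a non-isolated point. Consequently a definable set has only finitely many isolated points.
\end{itemize}

\section{Proof of Theorem~\ref{thm:C}}

We need the following lemma, an elementary relative of the cutting lemmas in \cite{CGS20}.

\begin{lem}
\label{lem:boxes}
Given a definable family of colorings $c:Q\to\{1,\ldots,q\}$ of a box $Q\subset M^e$, there is a finite list of boxes in $Q$ such that every coloring in the family is constant on one of them.
\end{lem}

\begin{proof}
We induct on $e$, for all $q$ at once. The case $e=0$ is trivial, so write $Q=Q'\times I$ with $I$ an interval. By o-minimality and uniform finiteness, there is an $\ell$ such that for all $c$ and all $y\in Q'$, the coloring $c(y,\cdot)$ of $I$ is locally constant outside fewer than $\ell$ points. Fix disjoint open intervals $I_1,\ldots,I_\ell\subset I$. Then $c(y,\cdot)$ is constant on some $I_j$. Color $y$ by the least such $j$, together with the constant value. This gives a definable family of colorings of $Q'$ with $q\ell$ colors. If the boxes $Q_i'$ work for this family, the boxes $Q_i'\times I_j$ work for the original one.
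\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Use a chart to identify a box $Q\subset M^d$ with an open subset of $G$. For each $g\ne1$, color $x\in Q$ according to whether $x\prec gx$ or $gx\prec x$. Let $Q_1,\ldots,Q_n$ be the boxes given by Lemma~\ref{lem:boxes}, and fix points $x_i\in Q_i$. The set
$$W=\{g\in G:g^jx_i\in Q_i\text{ for all }1\le i\le n\text{ and }0\le j<m\}$$
is an open neighborhood of $1$. If $1\ne g\in W$, the coloring attached to $g$ is constant on some $Q_i$. The sequence $x_i,gx_i,\ldots,g^mx_i$ is then strictly monotone for $\prec$, so $g$ has order greater than $m$.
\end{proof}

\section{Producing arithmetic progressions and exponential arcs}

Progressions and arcs will both come from the following local condition.

\begin{defn}
\label{defn:drift}
A point $s\in S$ is a \emph{drift point} of $S$ if, for some neighborhood $U$ of $1$, there are elements $g\ne1$ arbitrarily close to $1$ such that
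\begin{equation}
\label{eq:drift}
sg^j\in S\quad\text{whenever } j\ge0\text{ and }1,g,\ldots,g^j\in U.
\end{equation}
\end{defn}

The condition survives shrinking $U$ or enlarging $S$. In particular, if $S$ has no drift point then neither does any subset of $S$.

\begin{prop}
\label{prop:drift}
Let $s$ be a drift point of $S$.
\begin{enumerate}[a)]
\item For every neighborhood $V$ of $s$, the set $S\cap V$ contains arithmetic progressions of every length starting at $s$.
\item If $G$ is a Lie group and $S$ is locally closed, then $S$ contains an exponential arc.
\end{enumerate}
\end{prop}

\begin{proof}
For a), fix $m$. By Theorem~\ref{thm:C}, we can take $g$ satisfying \eqref{eq:drift} so close to $1$ that $1,g,\ldots,g^{m-1}$ are distinct elements of $U\cap s^{-1}V$. The points $sg^j=(sgs^{-1})^js$ with $0\le j<m$ form the progression.

For b), shrink $U$ so that $sU\cap\overline S\subset S$. Fix a norm on $\mathfrak g$ and a $c>0$ such that $\exp(w)\in U$ whenever $\|w\|\le c$. Choose elements $g_n=\exp(\epsilon_nv_n)$ satisfying \eqref{eq:drift}, with $\|v_n\|=1$ and $0<\epsilon_n\to0$. After passing to a subsequence, $v_n$ tends to a unit vector $v$. For $t\in[0,c]$, condition \eqref{eq:drift} gives $sg_n^{\lfloor t/\epsilon_n\rfloor}\in S$, and these points tend to $s\exp(tv)$. Therefore $\exp(t\operatorname{Ad}_sv)s=s\exp(tv)\in sU\cap\overline S\subset S$.
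\end{proof}

\section{Bounding the repetitions of a germ}

Let $S\subset G$ be definable. For $x,y\in S$ and $U\in\mathcal U$, write
$$x\sim_Uy\quad\text{if}\quad x^{-1}S\cap U=y^{-1}S\cap U,$$
and write $x\sim y$ if this holds for some $U\in\mathcal U$. These are equivalence relations on $S$, definable uniformly in $S$ and $U$.

\begin{prop}
\label{prop:germs}
For each definable family of subsets of $G$ there is a $K$ such that, in every member $S$ with no drift point, all $\sim$-classes have at most $K$ elements.
\end{prop}

\begin{proof}
Suppose that some $\sim_U$-class is infinite. By (T3) it has a non-isolated point $s$, so there are $g\ne1$ arbitrarily close to $1$ with $s\sim_Usg$. For such $g$ and all $u\in U$, we have
$$su\in S\iff sgu\in S.$$
Starting from $s\in S$ and taking $u=1,g,g^2,\ldots$ in turn gives \eqref{eq:drift}. Thus $s$ is a drift point.

So if $S$ has no drift point, all $\sim_U$-classes are finite. By uniform finiteness their sizes are at most some $K$ independent of $S$ and $U$. Any finite subset of a $\sim$-class lies in a single $\sim_U$-class once $U$ is small enough, so the same bound holds for $\sim$.
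\end{proof}

\section{Proof of Theorem~\ref{thm:E}}

We first prove a version of the theorem whose hypothesis is local.

\begin{prop}
\label{prop:main}
For each definable family of subsets of $G$ and each $k\ge0$, there is a $C$ such that every member $S$ with $\dim(S)\le k$ and no drift point has self-translate dimension $\le k$ of complexity $C$.
\end{prop}

\begin{proof}
We induct on $k$, for all families at once. The case $k=0$ is uniform finiteness. For $k\ge1$, take $K$ from Proposition~\ref{prop:germs}. Write $S=S_1\cup\cdots\cup S_K$, where $S_i$ consists of the points that come $i$th in their $\sim$-class under $\prec$. We claim that
\begin{equation}
\label{eq:frontier}
S_i\cap gS_i\subset\partial(S\triangle gS)\qquad\text{for all }g\ne1.
\end{equation}
Indeed, if $x\in S_i\cap gS_i$, then $x$ and $g^{-1}x$ are distinct points of $S_i$, so they are inequivalent. This says that $x^{-1}S$ and $x^{-1}gS$ differ in every neighborhood of $1$, that is, $x\in\overline{S\triangle gS}$. Since $x$ belongs to both $S$ and $gS$, it does not belong to $S\triangle gS$, and \eqref{eq:frontier} follows.

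By \eqref{eq:frontier} and (T1), the sets $S_i\cap gS_i$ have dimension at most $k-1$. They have no drift points, being subsets of $S$, and they lie in one definable family as $S$, $i$ and $g$ vary. The inductive hypothesis gives a constant $C'$ for that family, and $C=\max(K,C')$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
A set without unboundedly large arithmetic progressions has no drift point, by Proposition~\ref{prop:drift}a). Apply Proposition~\ref{prop:main} with $k=\dim(S)$, taking $C$ to be the largest of the constants for $k=0,\ldots,d$. The inequality $\dimrob(S)\le\dimself(S)$ is part of Lemma~\ref{lem:products}.
\end{proof}

\section{Passing from grids to definable products}

The next proposition is needed only for the parts b). The statement is due to Chernikov, Galvin and Starchenko \cite[Theorem 5.12]{CGS20}, and we prove it by another induction on frontiers. A \emph{grid of side $n$} is a Cartesian product of $n$-element sets.

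\begin{prop}
\label{prop:grids}
For each definable family of sets $H\subset G^r$ there is an $n$ such that every member containing a grid of side $n$ contains $X_1\times\cdots\times X_r$ for some infinite definable sets $X_i\subset G$.
\end{prop}

\begin{proof}
We induct on $r$, the case $r=1$ being uniform finiteness. For $r\ge2$, let $X$ denote the projection of $H$ to the first factor. We treat the members with $\dim(X)\le k$ by induction on $k$, again for all families at once. If $k=0$ then $|X|$ is bounded, so the claim is vacuous for large $n$.

Let $k\ge1$. For $b\in G^{r-1}$, and $V$ a left translate of a member of $\mathcal U$, put
\begin{align*}
H_b&=\{a\in G:(a,b)\in H\},\\
Z_b&=\partial(X\setminus H_b)\cup\{\text{isolated points of }X\},\\
H^V&=\{b\in G^{r-1}:X\cap V\subset H_b\}.
\end{align*}
By (T1) and (T3), $\dim(Z_b)\le k-1$. The two inductive hypotheses therefore give a side $m$ that works for all the sets $H^V$ and all the sets $H\cap(Z_b\times G^{r-1})$. We show that $n=m^r$ works for $H$.

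Suppose $A\times B\subset H$, where $|A|=m^r$ and $B\subset G^{r-1}$ is a grid of side $m$. If some $Z_b$ contains $m$ points of $A$, then $H\cap(Z_b\times G^{r-1})$ contains a grid of side $m$ and we are done. Otherwise some $a\in A$ lies outside all $m^{r-1}$ sets $Z_b$ with $b\in B$. For each $b\in B$ we have $a\in H_b$ and $a\notin\partial(X\setminus H_b)$, so $a\notin\overline{X\setminus H_b}$. Hence $B\subset H^V$ for a small enough neighborhood $V$ of $a$. By the choice of $m$, the set $H^V$ contains a product $X_2\times\cdots\times X_r$ of infinite definable sets. Take $X_1=X\cap V$, which is infinite because $a$ is not isolated in $X$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:A} and Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $S$ belong to a given definable family. If $S$ has a drift point $s$, then Proposition~\ref{prop:drift}a) gives progressions of every length that start at $s$ and stay in any prescribed neighborhood, and so $\dimrob(S)=\infty$. If $S$ has no drift point, apply Proposition~\ref{prop:main} with $k=d$, followed by Lemma~\ref{lem:products}. This shows that $\dimrob(S)\le d$ and that $S$ contains no progression of length $N$, for an $N$ depending only on the family. These two cases prove a).

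In b), the inequality is contained in Theorem~\ref{thm:E}. If injections $\gamma_1,\ldots,\gamma_r$ as described exist, then their images are infinite, so $r\le\dimrob(S)$. It remains to construct them when $r=\dimrob(S)\ge1$. Apply Proposition~\ref{prop:grids} to $\{(g_1,\ldots,g_r):g_1\cdots g_r\in S\}$, and (T3) to each resulting $X_i$. We get continuous definable injections $\gamma_i:[a_i,b_i]\to G$ such that the image $P$ of the continuous definable map $\Gamma(t_1,\ldots,t_r)=\gamma_1(t_1)\cdots\gamma_r(t_r)$ lies in $S$.

Theorem~\ref{thm:E} applies to $P$ and gives $\dim(P)\ge\dimrob(P)\ge r$. By Fact~\ref{fact:dim}c), the points of $P$ with infinite fiber form a set of dimension less than $r$, so the remaining points form a set of dimension at least $r$. Choose the lexicographically least element in each of their fibers. The chosen elements form a definable subset of $\prod[a_i,b_i]$ of dimension $r$ on which $\Gamma$ is injective. This subset contains a box, and we shrink the intervals $[a_i,b_i]$ until their product lies in that box.
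\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
An exponential arc contains progressions of every length, with step $\exp(\epsilon v)$ for small $\epsilon>0$. Conversely, suppose that $S$ contains no exponential arc, and use (T2) to write it as a finite union of locally closed definable sets. None of these has a drift point, by Proposition~\ref{prop:drift}b). By Proposition~\ref{prop:main} each has self-translate dimension $\le d$ of some complexity, and hence so does their union $S$. Lemma~\ref{lem:products} now bounds the length of progressions in $S$.

Thus $S$ contains an exponential arc exactly when it contains unboundedly large arithmetic progressions, and Theorem~\ref{thm:B} gives every assertion other than analyticity. For that, use Fact~\ref{fact:Pillay} to restrict each $\gamma_i$ to a closed subinterval on which it is analytic, and rescale that subinterval to $[0,1]$.
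\end{proof}

\begin{rem}
Only the last sentence of this proof uses $\Ranexp$. So Theorem~\ref{thm:A}a) holds in every o-minimal structure on $(\mathbb R,<)$.
\end{rem}

\begin{thebibliography}{99}
\setlength{\itemsep}{2pt}

\bibitem{CHJ}
B. Castle, A. Hasson and W. Johnson.
Topologically 1-based t-minimal structures.
arXiv:2508.18558.

\bibitem{CGS20}
A. Chernikov, D. Galvin and S. Starchenko.
Cutting lemma and Zarankiewicz's problem in distal structures.
\emph{Selecta Math. (N.S.)} 26 (2020), Paper No. 25.

\bibitem{vdD98}
L. van den Dries.
\emph{Tame topology and o-minimal structures}.
London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{DM94}
L. van den Dries and C. Miller.
On the real exponential field with restricted analytic functions.
\emph{Israel J. Math.} 85 (1994), 19--56.

\bibitem{Edm03}
M. Edmundo.
Solvable groups definable in o-minimal structures.
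\emph{J. Pure Appl. Algebra} 185 (2003), 103--145.

\bibitem{EHP}
P. Eleftheriou, A. Hasson and Y. Peterzil.
Strongly minimal groups in o-minimal structures.
arXiv:1810.01650.

\bibitem{EP12}
P. Eleftheriou and Y. Peterzil.
Definable quotients of locally definable groups.
arXiv:1103.4770.

\bibitem{FKS23}
J. Fox, M. Kwan and H. Spink.
Geometric and o-minimal Littlewood--Offord problems.
\emph{Ann. Probab.} 51 (2023), 101--126.

\bibitem{PPS00}
Y. Peterzil, A. Pillay and S. Starchenko.
Definably simple groups in o-minimal structures.
\emph{Trans. Amer. Math. Soc.} 352 (2000), 4397--4419.

\bibitem{Pil88}
A. Pillay.
On groups and fields definable in o-minimal structures.
\emph{J. Pure Appl. Algebra} 53 (1988), 239--255.

\bibitem{Spi24}
H. Spink.
Multiplicative structures and random walks in o-minimal groups.
arXiv:2206.08276.

\bibitem{Str94}
A. Strzebonski.
Euler characteristic in semialgebraic and other o-minimal groups.
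\emph{J. Pure Appl. Algebra} 96 (1994), 173--201.

\end{thebibliography}

\end{document}
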